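\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}

\title{On minimax estimation of pushforward measures\\ in the quadratic and higher Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation, in the Wasserstein distance $W_p$, of the image of the uniform distribution on $[0,1]^d$ under an unknown $\beta$-H\"older map. The map may fold, self-intersect or lose rank, so the measure need not have a density or lie on a manifold. The minimax rate was known for $p=1$, up to logarithmic factors. We prove that for $d\ge3$ and $\beta\ge1$ it equals $N^{-\beta/(2\beta+d-2)}$, without logarithmic factors, whenever $p<2d/(d-2)$. This settles the case of $W_2$. The range is sharp: for each $p>2d/(d-2)$, that rate is unattainable once $\beta$ is large. The upper bounds follow from an oracle inequality for arbitrary classes of Lipschitz maps, in which the metric entropy of the maps controls a Kullback--Leibler divergence on the reference space. Up to logarithmic factors, we also obtain the minimax $W_2$ rate for a Gaussian reference, and the minimax $W_p$ rate for Lipschitz ReLU generators for every $p<\infty$.
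\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

A generative model describes a probability measure $P_0$ on $\R^D$ by a recipe for sampling from it: draw $U$ from a simple reference measure $\eta$ on $\R^d$, and output $T(U)$. In symbols, $P_0=T_\#\eta$. If $T$ is a diffeomorphism, then $P_0$ has an explicit density and $T$ can be fitted by maximum likelihood. Wang and Marzouk \cite{WM22} showed that the risk of such a fit can be read off from the class of maps alone. Because the density depends on the map in a Lipschitz way, the metric entropy of the maps and an approximation term control the Hellinger and Kullback--Leibler (KL) errors. For Knothe--Rosenblatt (KR) maps, their bounds are minimax optimal.

The generators of adversarial models \cite{ACB17}, however, are seldom invertible. Usually $d<D$, and nothing prevents $T$ from folding or collapsing parts of its domain. Even for a smooth $T$, the measure $T_\#\eta$ can have atoms, pieces of different dimensions, and sheets which cross or almost touch. Two measures in the model are often mutually singular, so the error is measured in a Wasserstein distance,
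\[ W_p(P,Q)=\inf\big\{(\E|X-Y|^p)^{1/p}:~X\sim P,~Y\sim Q\big\}. \]

Suppose that we observe $N$ independent samples from $T_\#\eta$, where $\eta$ is uniform on $[0,1]^d$, $d\ge3$, and $T$ is only known to be $\beta$-H\"older. For the loss $W_1$, successive works \cite{SBD21,LKC22,SAL24} identified the minimax rate, up to logarithmic factors, as
\begin{equation}\label{rate}
N^{-\frac{\beta}{2\beta+d-2}}.
\end{equation}
For $p>1$, and in particular for the quadratic distance, the rate has to our knowledge remained undetermined. The empirical measure achieves $N^{-1/d}$ whatever the smoothness. The inequality $W_p\lesssim W_1^{1/p}$ gives only the $p$-th root of (\ref{rate}). Sharp results are available for densities bounded away from zero, on a cube \cite{NB22} or on a manifold of positive reach \cite{D22}. Such assumptions matter: for smooth densities which may vanish, the minimax rate deteriorates as $p$ grows \cite{NB22}. Does smoothness of the generator alone give the rate (\ref{rate}) in $W_2$? If so, for which other $p$?

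We answer these questions with estimators of the form $\hat T_\#\eta$, where
\begin{equation}\label{objective-intro}
\hat T\in\arg\min_{T}~\max_{f\in\cF}\Big\{\int f^c\circ T\,d\eta-\frac1N\sum_{i=1}^Nf(X_i)\Big\},\qquad
f^c(x)\coloneqq\inf_{y\in\R^D}\big\{f(y)+|x-y|^p\big\}.
\end{equation}
Here $T$ ranges over a finite net of the model, and $\cF$ is a finite class of discriminators. If $\cF$ consisted of all bounded continuous functions, the inner problem would compute $W_p^p$ between $T_\#\eta$ and the empirical measure.

\paragraph{Contributions}
The first contribution is an extension of the entropy principle of \cite{WM22} to non-invertible maps and to the loss $W_p$ (Theorems \ref{thm-oracle} and \ref{thm-matching}). There is no likelihood on the data space, but a bound of the form ``KL $\le$ entropy$/N$'' survives on the \emph{reference} space. It holds for the mean empirical measure of the latent sample, conditioned on the discriminator which attains the maximum in (\ref{objective-intro}). KR maps on dyadic cubes turn this bound into a bound on displacements, which a Lipschitz generator carries to the data space. The geometry of the support of $P_0$ never enters the argument.

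The second contribution is a set of minimax results, governed by the Sobolev exponent
\[ p^*\coloneqq\frac{2d}{d-2}>2. \]
For H\"older generators, (\ref{rate}) is the exact minimax order for all $p<p^*$ (Theorem \ref{thm-main}), and it is correct up to a logarithmic factor for $p=p^*$. For each $p>p^*$ it fails when $\beta$ is large, since no estimator can improve on $N^{-1/d-1/p}$ (Theorem \ref{thm-super}). For a Gaussian reference the corresponding threshold is $p=2$ (Theorem \ref{thm-gauss}). For Lipschitz ReLU networks we find the minimax rate for all $p$, up to logarithmic factors, and it changes form at $p^*$ (Theorem \ref{thm-relu}).

We do not determine the exact exponent over H\"older balls above these thresholds. Our results also concern statistical limits only, and we do not claim that (\ref{objective-intro}) can be solved efficiently.

\paragraph{Further related work}
The model was studied by Schreuder, Brunel and Dalalyan \cite{SBD21}, whose $W_1$ rate is $N^{-1/d}$. Likelihood methods for noisy or perturbed data were analyzed in \cite{CKKL23}. Lee, Kwon and Chae \cite{LKC22} proved a $W_1$ upper bound with exponent $\beta/(2\beta+d)$ and a lower bound of order (\ref{rate}). The closest work to ours is that of St\'ephanovitch, Aamari and Levrard \cite{SAL24}. For periodic generators they attain (\ref{rate}) in $W_1$ up to logarithmic factors, and they also treat the weaker H\"older integral probability metrics. For those metrics on regular manifolds, see \cite{TY23}. All these losses are norms of $P-Q$, whereas $W_p$ is not for $p>1$.

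Several of our tools have precedents. The use of one test function per pair of candidates goes back to Yatracos \cite{Y85}, and pairwise $W_1$ potentials serve this purpose in \cite{LKC22,SAL24}. Our discriminators are instead potentials of the two-measure barycenter problem, cf.\ \cite{AC11}. The KL bound for a conditioned product measure is due to Csisz\'ar \cite{C84}, and combining such a bound with a transport inequality is Marton's method \cite{M86,T96}. Information bounds on the bias of a data-dependent selection appear in \cite{RZ16,XR17}, and dyadic transport constructions in \cite{AKT84}. The step which appears to be new is the interpolation between the KL bound and the moment bounds which the conditioned measure inherits from the empirical measure.

\paragraph{Structure of the paper}
Section \ref{sec-holder} states the results for H\"older generators on the cube. Section \ref{sec-general} defines the estimators and gives the general bounds. Section \ref{sec-examples} applies them to a Gaussian reference and to neural networks. Sections \ref{pf-general}--\ref{pf-holder} contain the proofs.

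\section{Generators I: H\"older maps on the cube}\label{sec-holder}

\subsection{The model}

Throughout, $D\ge d\ge3$, $N\ge2$, $1\le p<\infty$ and $Q_d=[0,1]^d$. The condition $D\ge d$ is used only in lower bounds. We omit $d\le2$ because the empirical measure then achieves $N^{-1/2}$ up to a logarithmic factor, see \cite{AKT84,L17}. Constants in $\lesssim$ and $\simeq$ may depend on $d,D,p$ and on the fixed parameters of the model, but not on $N$.

For $\beta\ge1$, let $r$ be the largest integer strictly smaller than $\beta$. For $\Omega=Q_d$ or $\Omega=\R^d$, and $T:\Omega\to\R^D$, put
\[ \|T\|_\beta\coloneqq|T(0)|+\sum_{1\le|\iota|\le r}\|\partial^\iota T\|_\infty+\sum_{|\iota|=r}\sup_{u\ne v}\frac{|\partial^\iota T(u)-\partial^\iota T(v)|}{|u-v|^{\beta-r}}, \]
and let $\cT_\Omega(\beta,L)\coloneqq\{T:\|T\|_\beta\le L\}$. On $Q_d$ this norm is equivalent to the usual H\"older norm, and on $\R^d$ it allows linear growth. Every $T\in\cT_\Omega(\beta,L)$ is $L$-Lipschitz. We assume nothing about the injectivity or the rank of $T$.

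The minimax risk of a class of maps $\cT$ with reference $\eta$ is
\[ \cR_{N,p}(\cT,\eta)\coloneqq\inf_{\hat P}\sup_{T\in\cT}\E\,W_p(\hat P,T_\#\eta), \]
where $\hat P$ ranges over all estimators based on i.i.d.\ observations $X_1,\dots,X_N\sim T_\#\eta$. We write $\lambda_d$ for the uniform distribution on $Q_d$.

\subsection{Statistical convergence rates}

\begin{thm}\label{thm-main}
Let $\beta\ge1$, $L>0$ and $1\le p<p^*$. Then
\[ \cR_{N,p}\big(\cT_{Q_d}(\beta,L),\lambda_d\big)\simeq N^{-\frac{\beta}{2\beta+d-2}}. \]
The upper bound is attained by an estimator $\hat T_\#\lambda_d$ with $\hat T\in\cT_{Q_d}(\beta,L)$.
\end{thm}

The theorem covers $p=2$ for every $d\ge3$. The rate is the one for densities of smoothness $\beta-1$ on $Q_d$ which are bounded away from zero \cite{NB22}. Thus singularities of the generator have no statistical cost for $p<p^*$. For $p=1$, the theorem removes the logarithmic factors from the bound in \cite{SAL24}. The next result shows that $p^*$ cannot be replaced by a larger number.

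\begin{thm}\label{thm-super}
Let $\beta\ge1$, $L>0$ and $p\ge p^*$. Then
\[ N^{-\frac{\beta}{2\beta+d-2}}+N^{-\frac1d-\frac1p}~\lesssim~\cR_{N,p}\big(\cT_{Q_d}(\beta,L),\lambda_d\big)~\lesssim~N^{-\left(\frac1d+\frac1p\right)\frac{\beta}{\beta+d/p}}(\log N)^{3/2}. \]
In particular, the minimax exponent equals $\beta/(2\beta+d-2)$ for all $\beta\ge1$ if and only if $p\le p^*$.
\end{thm}

The upper and lower exponents agree for $p=p^*$, for $\beta=1$, and in each of the limits $\beta\to\infty$ and $p\to\infty$.

The following calculation explains the value of $p^*$. On a box of side $\rho$, a relative change of density of order $a=(N\rho^d)^{-1/2}$ cannot be reliably detected. It moves a mass $\rho^d$ by a distance $a\rho$, so its size in $W_p$ is $N^{-1/2}\rho^{d(1/p-1/p^*)}$. Large boxes therefore dominate when $p<p^*$. When $p>p^*$, the dominant boxes are those which hold about one observation. A single smooth sheet has no structure at that scale, but we will see that a superposition of smooth sheets can.

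\section{General transport-based estimators}\label{sec-general}

We now turn to arbitrary classes of maps. In this section $\eta$ is any probability measure on $\R^d$, and all measures have a finite $p$-th moment. The transform $f^c$ was defined in (\ref{objective-intro}). If $f$ is bounded, then $f^c$ is bounded and upper semicontinuous.

\begin{lem}\label{lem-disc}
For any probability measures $P,Q$ on $\R^D$, there is a bounded Borel function $f_{P,Q}$ such that
\[ \int (f_{P,Q})^c\,dP+\int(-f_{P,Q})^c\,dQ\ge2^{-p}\,W_p^p(P,Q). \]
\end{lem}

Given candidate measures $P_1,\dots,P_M$, let $\cF$ consist of the zero function and the functions $\pm f_{P_k,P_l}$, $k<l$. Then $|\cF|\le M^2$. Define
\begin{equation}\label{objective}
\cJ_N(P)\coloneqq\max_{f\in\cF}\Big\{\int f^c\,dP-\frac1N\sum_{i=1}^Nf(X_i)\Big\},\qquad \hat P\in\mathop{\arg\min}_{P\in\{P_1,\dots,P_M\}}\cJ_N(P).
\end{equation}
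All ties are broken by a fixed ordering. The stochastic error of $\hat P$ will be expressed through the following quantity, which depends on the reference alone.

\begin{defin}[Conditional matching cost]\label{def-gamma}
Let $U_1,\dots,U_N$ be i.i.d.\ with law $\eta$. For a finitely-valued random variable $Z$ on the same probability space, define the random probability measure
\[ \eta^Z(A)\coloneqq\frac1N\sum_{i=1}^N\Prob(U_i\in A\mid Z). \]
For $K\ge0$, set
\[ \Gamma_p(K,N)\coloneqq\sup\big(\E\,W_p^p(\eta^Z,\eta)\big)^{1/p}, \]
where the supremum is over all joint laws under which $Z$ takes at most $e^K$ values.
\end{defin}

Thus $\eta^Z$ is the mean of the empirical measure, given at most $K$ nats of information about the sample.

\begin{thm}\label{thm-oracle}
Let $X_1,\dots,X_N$ be i.i.d.\ with law $P_0$, and let $\hat P$ be given by (\ref{objective}). For every $L$-Lipschitz map $T$ from the support of $\eta$ to $\R^D$,
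\[ \big(\E\,W_p^p(\hat P,P_0)\big)^{1/p}\le5\min_{k\le M}W_p(P_k,P_0)+8\,W_p(T_\#\eta,P_0)+4L\,\Gamma_p(2\log M,N). \]
\end{thm}

The main estimate of the paper is the following bound for $\Gamma_p$. We write $\gamma_d$ for the standard Gaussian measure on $\R^d$.

\begin{thm}\label{thm-matching}
The following hold for all $K\ge1$, with constants depending only on $d$ and $p$.

\smallskip\noindent\textbf{(i)} If $\eta=\lambda_d$, then
\[ \Gamma_p(K,N)\lesssim\begin{cases}N^{-1/d}(K/N)^{1/p^*}=K^{1/2-1/d}N^{-1/2},&p<p^*,\\[2pt] N^{-1/d}(K/N)^{1/p}(\log N)^{3/2},&p\ge p^*.\end{cases} \]

\noindent\textbf{(ii)} If $\eta=\gamma_d$, then $\Gamma_2(K,N)\lesssim K^{1/2-1/d}(\log N/N)^{1/2}$.
\end{thm}

For $p<p^*$, the bound in (i) interpolates between the parametric rate at $K=1$ and the rate $N^{-1/d}$ of the empirical measure at $K=N$. It is smaller than the usual Hellinger rate $(K/N)^{1/2}$ by the factor $K^{-1/d}$.

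To pass from measures to maps we use the Lipschitz estimate
\begin{equation}\label{push-lip}
W_p(T_\#\eta,\tilde T_\#\eta)\le\|T-\tilde T\|_{L^p(\eta)},
\end{equation}
which follows from the coupling $(T(U),\tilde T(U))$. It takes the place of the $C^1$ estimate for pullback densities in \cite{WM22}. Let $H(\cT,\delta)$ be the logarithm of the size of a minimal $\delta$-net of $\cT$ in $L^p(\eta)$, with centers in $\cT$. Let $\hat T_\#\eta$ be the estimator (\ref{objective}) whose candidates are the pushforwards of $\eta$ under such a net.

\begin{cor}\label{cor-entropy}
Let $\cT$ be a class of $L$-Lipschitz maps with $H(\cT,\delta)<\infty$. Then for every $P_0$,
\[ \big(\E\,W_p^p(\hat T_\#\eta,P_0)\big)^{1/p}\le13\inf_{T\in\cT}W_p(T_\#\eta,P_0)+5\delta+4L\,\Gamma_p\big(2H(\cT,\delta),N\big). \]
\end{cor}

The model need not be correctly specified. For instance, if $X_i=T(U_i)+\xi_i$ with $T\in\cT$ and i.i.d.\ pairs $(U_i,\xi_i)$, the first term is at most $13(\E|\xi_1|^p)^{1/p}$.

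The rule (\ref{objective}) uses nothing but the candidates and the data. It can therefore be applied on one half of the sample to choose among at most $N$ estimators computed on the other half, for different values of $(d,\beta,L)$. In the setting of Theorem \ref{thm-main}, this choice costs a constant factor and an additive term $O((\log N/N)^{1/2})$, which is negligible compared to (\ref{rate}).

\section{Generators II: other references and parameterizations}\label{sec-examples}

\subsection{Example I: Gaussian reference}

Latent variables are often Gaussian in practice. The rate (\ref{rate}) persists in $W_2$, but the tails of the reference lower the threshold from $p^*$ to $2$.

\begin{thm}\label{thm-gauss}
Let $\beta\ge1$ and $L>0$. For $1\le p\le2$,
\[ N^{-\frac{\beta}{2\beta+d-2}}\lesssim\cR_{N,p}\big(\cT_{\R^d}(\beta,L),\gamma_d\big)\lesssim\Big(\frac{\log N}{N}\Big)^{\frac{\beta}{2\beta+d-2}}. \]
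For $p>2$ the same risk is at least $N^{-1/p-o(1)}$, so that (\ref{rate}) is unattainable for large $\beta$.
\end{thm}

\subsection{Example II: ReLU networks}

Fix a depth $\ell\ge2$ and a constant $L\ge2$. Let $\sigma(x)=\max(x,0)$ act coordinatewise. We denote by $\mathcal N(m)$ the class of all $L$-Lipschitz maps $Q_d\to\R^D$ of the form
\[ A_\ell\circ\sigma\circ A_{\ell-1}\circ\dots\circ\sigma\circ A_0 . \]
Here the $A_j$ are affine and the hidden layers have width at most $m$. The matrices and bias vectors have at most $m$ nonzero entries in total, all in $[-1,1]$.

\begin{thm}\label{thm-relu}
There is $m_0=m_0(d,\ell)$ such that, for every $1\le p<\infty$ and uniformly over $m_0\le m\le N$,
\[ N^{-1/d}\Big(\frac mN\Big)^{1/\max(p,p^*)}\lesssim\cR_{N,p}\big(\mathcal N(m),\lambda_d\big)\lesssim N^{-1/d}\Big(\frac mN\Big)^{1/\max(p,p^*)}(\log N)^2. \]
\end{thm}

In particular, both cases of Theorem \ref{thm-matching} (i) are sharp for $K\le N$ up to logarithmic factors. Note also that for $p>p^*$, even a network of fixed size cannot be learned at the parametric rate.

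\section{Proofs for Section \ref{sec-general}}\label{pf-general}

For a real random variable $Y$ we write $\|Y\|_p=(\E|Y|^p)^{1/p}$.

\begin{proof}[Proof of Lemma \ref{lem-disc}]
Apply Kantorovich duality \cite[Theorem 5.10]{V09} to the cost $2^{1-p}|x-y|^p$, whose optimal value is $2^{1-p}W_p^p(P,Q)$. It gives bounded continuous functions $g_1,g_2$ with
\[ g_1(x)+g_2(y)\le2^{1-p}|x-y|^p\quad\text{for all }x,y,\qquad\int g_1\,dP+\int g_2\,dQ\ge2^{-p}W_p^p(P,Q). \]
Put $f(z)=\inf_y\{|z-y|^p-g_2(y)\}$, which is bounded and Borel. By definition, $-f(z)+|z-y|^p\ge g_2(y)$ for all $y,z$, so $(-f)^c\ge g_2$. By convexity, $2^{1-p}|x-y|^p\le|x-z|^p+|z-y|^p$. Hence $f(z)\ge g_1(x)-|x-z|^p$ for all $x,z$, so $f^c\ge g_1$. We may take $f_{P,Q}=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-oracle}]
1. \textit{Basic inequality.} Let $k<l$. Bound $\cJ_N(P_k)$ from below using $f_{P_k,P_l}$, and $\cJ_N(P_l)$ using $-f_{P_k,P_l}$. The empirical terms cancel in the sum, and Lemma \ref{lem-disc} gives
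\[ \cJ_N(P_k)+\cJ_N(P_l)\ge2^{-p}W_p^p(P_k,P_l). \]
This also holds for $k=l$, because $0\in\cF$. Let $P_*$ be a candidate closest to $P_0$. Since $\cJ_N(\hat P)\le\cJ_N(P_*)$, we obtain
\begin{equation}\label{basic}
W_p^p(\hat P,P_*)\le2^{p+1}\cJ_N(P_*)\le4^p\cJ_N(P_*).
\end{equation}

2. \textit{Conditioning on the discriminator.} Write $e=W_p(T_\#\eta,P_0)$. By gluing an optimal coupling, we may assume that there are i.i.d.\ pairs $(X_i,U_i)$ with $U_i\sim\eta$ and $\E|X_i-T(U_i)|^p=e^p$. Enumerate $\cF=\{f_z\}$, and let $Z$ be the index attaining the maximum in $\cJ_N(P_*)$. It takes at most $M^2$ values. Define
\[ Q^Z(A)=\frac1N\sum_{i=1}^N\Prob(X_i\in A\mid Z). \]
Conditioning on $Z$ and using $f^c(x)-f(y)\le|x-y|^p$, we find
\begin{equation}\label{conditioning}
\E\,\cJ_N(P_*)=\E\Big[\int f_Z^c\,dP_*-\int f_Z\,dQ^Z\Big]\le\E\,W_p^p(P_*,Q^Z).
\end{equation}

3. \textit{Passing to the reference space.} By the triangle inequality and the Lipschitz property of $T$,
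\[ W_p(P_*,Q^Z)\le W_p(P_*,P_0)+e+L\,W_p(\eta,\eta^Z)+W_p(T_\#\eta^Z,Q^Z). \]
The measure $N^{-1}\sum_i\Prob((T(U_i),X_i)\in\cdot\mid Z)$ couples $T_\#\eta^Z$ with $Q^Z$. Therefore $\|W_p(T_\#\eta^Z,Q^Z)\|_p\le e$. Together with (\ref{basic}), (\ref{conditioning}) and Minkowski's inequality, this yields
\[ \|W_p(\hat P,P_*)\|_p\le4\big[W_p(P_*,P_0)+2e+L\,\Gamma_p(2\log M,N)\big]. \]
Adding $W_p(P_*,P_0)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-matching}]
Since $\Gamma_p\le\Gamma_2$ for $p\le2$, and $2<p^*$, we may assume $p\ge2$. Fix $Z$ with at most $e^K$ values and write $\nu=\eta^Z$. Steps 1 and 2 apply to both references.

\smallskip
1. \textit{Two properties of $\nu$.} Suppose that $\pi_z=\Prob(Z=z)>0$. The conditional law $\Pi_z$ of $(U_1,\dots,U_N)$ has density at most $1/\pi_z$ with respect to $\eta^{\otimes N}$. Let $\Pi_{z,i}$ be its marginals. The KL divergence is convex, and it is superadditive with respect to a product measure. Hence, on $\{Z=z\}$,
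\[ N\,\KL(\nu\|\eta)\le\sum_{i=1}^N\KL(\Pi_{z,i}\|\eta)\le\KL(\Pi_z\|\eta^{\otimes N})\le\log(1/\pi_z). \]
As $\sum_z\pi_z\log(1/\pi_z)\le K$, it follows that
\begin{equation}\label{info}
\E\,\KL(\nu\|\eta)\le K/N.
\end{equation}
Next, for a Borel set $I$ with $\eta(I)>0$, put $Y_I=(N\eta(I))^{-1}\sum_i\mathbf 1\{U_i\in I\}$. Then $\nu(I)/\eta(I)=\E[Y_I\mid Z]$. By Jensen's inequality, for every convex $\Lambda:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{jensen}
\E\,\Lambda\big(\nu(I)/\eta(I)\big)\le\E\,\Lambda(Y_I).
\end{equation}
We will use no other information about $\nu$.

\smallskip
2. \textit{Dyadic approximation.} For $j\ge0$, let $\mathcal D_j$ be the family of half-open dyadic cubes of side $2^{-j}$ with positive $\eta$-measure. For a probability measure $\mu\ll\eta$, set $\mu_j=\sum_{I\in\mathcal D_j}\mu(I)\,\eta(\cdot\mid I)$. The chain rule reads
\begin{equation}\label{chain}
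\KL(\mu\|\eta)=\KL(\mu_j\|\eta)+\sum_{I\in\mathcal D_j}\mu(I)\,\KL\big(\mu(\cdot\mid I)\,\|\,\eta(\cdot\mid I)\big).
\end{equation}
Couple $\mu$ and $\mu_j$ separately in each cube. For measures on such a cube we have $W_p^p\le(\sqrt d\,2^{-j})^{p-2}W_2^2$. Lemma \ref{lem-T2} below and (\ref{chain}) therefore give
\begin{equation}\label{fine}
W_p^p(\mu,\mu_j)\lesssim2^{-jp}\,\KL(\mu\|\eta).
\end{equation}
Let $\kappa(x)=x\log x-x+1\ge0$. By (\ref{info}) and (\ref{chain}), we also have
\begin{equation}\label{info-j}
\E\,\KL(\nu_j\|\eta)=\sum_{I\in\mathcal D_j}\eta(I)\,\E\,\kappa\big(\nu(I)/\eta(I)\big)\le K/N.
\end{equation}

3. \textit{Proof of (ii).} Let $\eta=\gamma_d$, $I\in\mathcal D_j$, and let $B$ be binomial with parameters $N-1$ and $\eta(I)$. Size-biasing the binomial law and using the concavity of the logarithm, we get
\[ \E\,\kappa(Y_I)=\E[Y_I\log Y_I]=\E\log\frac{1+B}{N\eta(I)}\le\log\Big(1+\frac1{N\eta(I)}\Big). \]
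Since $\log(1+x)\le\min(x,\sqrt x)$, it follows from (\ref{jensen}) that
\[ \E\,\KL(\nu_j\|\eta)\le\sum_{I\in\mathcal D_j}\min\Big\{\frac1N,\sqrt{\frac{\eta(I)}N}\Big\}. \]
Let $R=\lceil2\sqrt{\log N}\rceil$. The cubes inside $[-R,R)^d$ contribute at most $(2^{j+1}R)^d/N$. Group the other cubes according to the unit cube $I_0\in\mathcal D_0$ containing them. By the Cauchy--Schwarz inequality and the bound $\eta(I_0)\le e^{-\mathrm{dist}(0,I_0)^2/2}$, they contribute at most
\[ \Big(\frac{2^{jd}}N\Big)^{1/2}\sum_{\mathrm{dist}(0,I_0)\ge R}\eta(I_0)^{1/2}\lesssim\Big(\frac{2^{jd}}N\Big)^{1/2}e^{-R^2/8}\le\frac{2^{jd}}N. \]
Together with (\ref{info-j}), this shows that $\E\,\KL(\nu_j\|\eta)\lesssim\min\{K,(2^jR)^d\}/N$.

Talagrand's inequality (\ref{talagrand}) gives $W_2^2(\nu_0,\eta)\le2\,\KL(\nu_0\|\eta)$. For $j\ge1$, (\ref{fine}) applied to $\mu=\nu_j$ at level $j-1$ gives $W_2^2(\nu_j,\nu_{j-1})\lesssim4^{-j}\KL(\nu_j\|\eta)$. Finally $\|W_2(\nu,\nu_j)\|_2\to0$ as $j\to\infty$, by (\ref{fine}) and (\ref{info}). Thus
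\[ \|W_2(\nu,\eta)\|_2\lesssim N^{-1/2}\sum_{j\ge0}2^{-j}\min\{K,(2^jR)^d\}^{1/2}\lesssim N^{-1/2}R\,K^{1/2-1/d}. \]
In the last step we used $d\ge3$: the terms increase geometrically while $2^jR\le K^{1/d}$ and decrease geometrically afterwards. This proves (ii).

\smallskip
4. \textit{One refinement step on the cube.} From now on $\eta=\lambda_d$. Let $q_j$ be the density of $\nu_j$, and let $\Theta(x)=\min\{|x-1|^p,|x-1|\}$. We claim that for $j\ge1$,
\begin{equation}\label{one-step}
W_p^p(\nu_j,\nu_{j-1})\lesssim2^{-jp}\int_{Q_d}\Theta(q_j).
\end{equation}
Fix $I\in\mathcal D_{j-1}$ with $\nu(I)>0$. Let $b_1,\dots,b_{2^d}$ be the values of $q_j$ on the children of $I$, let $\bar b$ be their mean, and let $\eps=\max_i|b_i-1|$. By Lemma \ref{lem-KR} below and rescaling, the restrictions of $\nu_j$ and $\nu_{j-1}$ to $I$ can be coupled at a cost of at most a constant times
\[ 2^{-jp}\,\eta(I)\cdot\bar b\,\min\big\{1,\max_i|b_i/\bar b-1|\big\}^p. \]
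If $\eps\le1/2$, then $\bar b\le3/2$ and $|b_i/\bar b-1|\le4\eps$. If $\eps>1/2$, then $\bar b\le3\eps$. In both cases the expression is at most a constant times $2^{-jp}\eta(I)\min(\eps^p,\eps)$. Since $\eta(I)\min(\eps^p,\eps)\le2^d\int_I\Theta(q_j)$, summing over $I$ proves (\ref{one-step}).

\smallskip
5. \textit{Interpolation.} Suppose that $n_j\coloneqq N2^{-jd}\ge1$. For $I\in\mathcal D_j$, the variable $n_jY_I$ is binomial with mean $n_j$. Bernstein's inequality, and its integrated form, give
\begin{equation}\label{bernstein}
\Prob(|Y_I-1|>t)\le2e^{-n_j\min(t^2,t)/3},\qquad\|Y_I-1\|_{2p}\lesssim n_j^{-1/2}.
\end{equation}
Applying (\ref{jensen}) with $\Lambda(x)=|x-1|^p$, we obtain
\begin{equation}\label{coarse}
\E\int\Theta(q_j)\lesssim n_j^{-p/2}.
\end{equation}
When $2^{jd}>K$ we can do better. Put $\zeta_j=\log(e\,2^{jd}/K)\ge1$. We claim that
\begin{equation}\label{middle}
\E\int\Theta(q_j)\lesssim\frac KN\Big(\frac{\zeta_j}{n_j}\Big)^{p/2-1}.
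\end{equation}
Let $\tau=(24\zeta_j/n_j)^{1/2}$, and recall that $\min\{|x-1|^2,|x-1|\}\le3\kappa(x)$ for $x\ge0$. In particular $\Theta\le3\kappa$, so (\ref{middle}) follows from (\ref{info-j}) if $\tau\ge1$. If $\tau<1$, we distinguish the cases $|x-1|\le\tau$ and $|x-1|>\tau$ to get
\[ \Theta(x)\le3\tau^{p-2}\kappa(x)+2^p\big(|x-1|-\tau/2\big)_+^p. \]
By (\ref{info-j}), the first term contributes at most $3\tau^{p-2}K/N$. The second term is convex in $x$. By (\ref{jensen}), the Cauchy--Schwarz inequality and (\ref{bernstein}), it contributes at most
\[ 2^p\,\|Y_I-1\|_{2p}^p\,\Prob(|Y_I-1|>\tau/2)^{1/2}\lesssim n_j^{-p/2}e^{-n_j\tau^2/24}=n_j^{-p/2}e^{-\zeta_j}\le\frac KN\,n_j^{1-p/2}. \]
This proves (\ref{middle}).

\smallskip
6. \textit{Summation over scales.} Let $J$ be the largest integer with $2^{Jd}\le N$. Since $\nu_0=\eta$,
\begin{equation}\label{sum}
\|W_p(\nu,\eta)\|_p\le\sum_{j=1}^{J}\|W_p(\nu_j,\nu_{j-1})\|_p+\|W_p(\nu,\nu_J)\|_p.
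\end{equation}
By (\ref{one-step}) and (\ref{coarse}), the $j$-th summand is $O(2^{j(d/2-1)}N^{-1/2})$. So the levels with $2^{jd}\le K$ contribute $O(\min(K,N)^{1/2-1/d}N^{-1/2})$.

If $K>N$, there are no other levels, and $W_p(\nu,\nu_J)\le\sqrt d\,2^{-J}$. The total is then $O(N^{-1/d})$, which implies (i).

Now let $K\le N$, and put $\Delta=K^{1/2-1/d}N^{-1/2}$ and $x_j=2^{jd}/K$. Recall that $1/p^*=1/2-1/d$. By (\ref{one-step}) and (\ref{middle}), a level with $1<x_j\le N/K$ contributes at most a constant times
\[ 2^{-j}\Big(\frac KN\Big)^{1/p}\Big(\frac{2^{jd}\zeta_j}{N}\Big)^{1/2-1/p}\le\Delta\,x_j^{1/p^*-1/p}\log^{1/2}(e\,x_j). \]
By (\ref{fine}) and (\ref{info}), the last term in (\ref{sum}) is at most a constant times
\[ N^{-1/d}(K/N)^{1/p}=\Delta\,(N/K)^{1/p^*-1/p}. \]
If $p<p^*$, the exponent $1/p^*-1/p$ is negative. As the $x_j$ grow geometrically, the total is $O(\Delta)$. If $p\ge p^*$, each of the $O(\log N)$ contributions is at most a constant times $\Delta(N/K)^{1/p^*-1/p}(\log N)^{1/2}$. This proves (i).
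\end{proof}

It remains to prove the two lemmas used above, which both rely on KR maps. The first transfers Talagrand's inequality \cite{T96},
\begin{equation}\label{talagrand}
W_2^2(\mu,\gamma_d)\le2\,\KL(\mu\|\gamma_d)\qquad\text{for all probability measures }\mu,
\end{equation}
to a small cube. The one-dimensional isoperimetric estimate in its proof is classical, cf.\ \cite{KLM06}.

\begin{lem}\label{lem-T2}
Let $\pi$ be a product of $d$ probability measures, each with a smooth, positive, log-concave density on an interval of length $s$. Then $W_2^2(\mu,\pi)\le Cs^2\,\KL(\mu\|\pi)$ for all $\mu$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $g$ be the density of one factor, let $G$ be its distribution function, and let $v=g\circ G^{-1}$ on $(0,1)$. The derivative $v'=(\log g)'\circ G^{-1}$ is nonincreasing, so $v$ is concave and positive. Hence $v(y)\le y\,v(t)/t$ for $y\ge t$, and
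\[ s=\int_0^1\frac{dy}{v(y)}\ge\int_t^1\frac{t\,dy}{y\,v(t)}=\frac{t\log(1/t)}{v(t)}. \]
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $x\le0$ we have $\varphi(x)\le C'\Phi(x)\log(1/\Phi(x))$, because the quotient of $\varphi$ and $\Phi\log(1/\Phi)$ is continuous and tends to $0$ at $-\infty$. Consequently
\[ (G^{-1}\circ\Phi)'(x)=\frac{\varphi(x)}{v(\Phi(x))}\le C's \]
for $x\le0$, and by reflection for $x\ge0$ as well.

The KR map $S$ from $\gamma_d$ to $\pi$ applies these functions coordinatewise. It is thus a $C's$-Lipschitz bijection from $\R^d$ onto the open cube. For $\mu\ll\pi$, (\ref{talagrand}) gives
\[ W_2^2(\mu,\pi)\le(C's)^2\,W_2^2\big((S^{-1})_\#\mu,\gamma_d\big)\le2(C's)^2\,\KL(\mu\|\pi).\qedhere \]
\end{proof}

\begin{lem}\label{lem-KR}
If $\mu$ is a probability measure on $Q_d$ with density $b$, then $W_p(\mu,\lambda_d)\le4\sqrt d\,\min\{1,\|b-1\|_\infty\}$.
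\end{lem}

\begin{proof}
Let $\eps=\|b-1\|_\infty$. For $\eps\ge1/2$ the claim follows from the diameter of $Q_d$. Otherwise, consider the KR map $S$ from $\mu$ to $\lambda_d$. Its components are $S_k(x)=\int_0^{x_k}b_k(y\mid x_1,\dots,x_{k-1})\,dy$, where $b_k$ is the conditional density of the $k$-th coordinate given the previous ones. Each $b_k$ is a ratio of two numbers in $[1-\eps,1+\eps]$. Hence $|b_k-1|\le4\eps$ and $|S_k(x)-x_k|\le4\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-entropy}]
For each $T\in\cT$, (\ref{push-lip}) gives $\min_kW_p(P_k,P_0)\le W_p(T_\#\eta,P_0)+\delta$. Apply Theorem \ref{thm-oracle} with this $T$ and take the infimum.
\end{proof}

\section{Proofs for Section \ref{sec-examples}}\label{pf-examples}

We use three standard facts in this section and the next.

\smallskip\noindent\textit{H\"older entropy} \cite[Theorem 2.7.1]{VW96}. The ball of radius $B$ in the usual space $C^\beta(Q_d,\R^D)$ has sup-norm metric entropy at most $C(B/\delta)^{d/\beta}$ at every scale $\delta>0$. The centers of a net can be moved into a given subclass at the price of doubling $\delta$.

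\smallskip\noindent\textit{Le Cam's two-point bound} \cite[Chapter 2]{T09}. If a model contains two measures $P,Q$ at total variation distance at most $1/(2N)$, then its minimax risk is at least $W_p(P,Q)/8$.

\smallskip\noindent\textit{Assouad's lemma} \cite[Theorem 2.12]{T09}. Consider measures $P_\omega$, $\omega\in\{0,1\}^K$. Suppose that $P_\omega^{\otimes N}$ and $P_{\omega'}^{\otimes N}$ are at total variation distance at most $1/2$ whenever $\omega,\omega'$ differ in one coordinate. Then every estimator of $\omega$ has worst-case expected Hamming error at least $K/4$.

\smallskip
Multiplying all maps in a family by a positive constant rescales Wasserstein distances and preserves total variation distances. For lower bounds over $\cT_\Omega(\beta,L)$, it thus suffices to construct maps whose norms $\|T\|_\beta$ are bounded independently of $N$.

\begin{proof}[Proof of Theorem \ref{thm-gauss}]
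1. \textit{Upper bound.} We may assume $p=2$. On the cube $z+Q_d$, $z\in\mathbb Z^d$, the maps in $\cT=\cT_{\R^d}(\beta,L)$ have usual H\"older norm $O(1+|z|)$. Cover their restrictions in sup norm at scale $\delta e^{|z|}$. A single ball suffices for all but finitely many $z$. The product of these covers has $L^2(\gamma_d)$-radius $O(\delta)$, and its logarithmic size is at most
\[ C\delta^{-d/\beta}\sum_{z\in\mathbb Z^d}\big((1+|z|)e^{-|z|}\big)^{d/\beta}\lesssim\delta^{-d/\beta}. \]
So $H(\cT,\delta)\lesssim\delta^{-d/\beta}$. For $\delta\le1$, Corollary \ref{cor-entropy} and Theorem \ref{thm-matching} (ii) bound the risk by a constant times
\[ \delta+\delta^{-(d-2)/(2\beta)}(\log N/N)^{1/2}. \]
Choose $\delta=(\log N/N)^{\beta/(2\beta+d-2)}$.

\smallskip
2. \textit{Lower bounds.} The map $S(u)=(\Phi(u_1),\dots,\Phi(u_d))$ pushes $\gamma_d$ to $\lambda_d$ and has bounded derivatives of all orders. Hence $\|T\circ S\|_\beta\lesssim\|T\|_\beta$ for $T:Q_d\to\R^D$. The first lower bound therefore follows from Theorem \ref{thm-main} with $p=1$.

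For the second, choose $R$ with $1-\Phi(R)=1/(2N)$, so that $R\sim\sqrt{2\log N}$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Consider $T_0=0$ and $T_1(u)=\chi(u_1-R)e_1$, where $e_1$ is the first coordinate vector. Their pushforwards are at total variation distance at most $1/(2N)$, while
\[ W_p^p\big((T_0)_\#\gamma_d,(T_1)_\#\gamma_d\big)\ge1-\Phi(R+1)=N^{-1-o(1)}. \]
The two-point bound completes the proof.
\end{proof}

The next lemma makes the calculation at the end of Section \ref{sec-holder} precise, using a family of triangular maps. We regard $\R^d$ as a subspace of $\R^D$.

\begin{lem}\label{lem-assouad}
Let $\psi:\R^d\to[0,\infty)$ be $1$-Lipschitz, supported in $[-1,1]^d$ and not identically zero. Let $B_k=z_k+(-2\rho,2\rho)^d$, $1\le k\le K$, be disjoint subsets of $Q_d$. Suppose that $0<a\le1/2$ and $2^{d+4}Na^2\rho^d\le1$. Define
\[ T_\omega(u)=u+a\rho\sum_{k=1}^K\omega_k\,\psi\Big(\frac{u-z_k}\rho\Big)e_d,\qquad\omega\in\{0,1\}^K. \]
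Then $\cR_{N,p}(\{T_\omega\}_\omega,\lambda_d)\ge c\,a\rho\,(K\rho^d)^{1/p}$, where $c>0$ depends only on $d$ and $\psi$.
\end{lem}

\begin{proof}
The last component of $T_\omega$ is increasing in $u_d$, with slope in $[1-a,1+a]$. Thus $T_\omega$ maps each box $B_k'=z_k+[-\rho,\rho]^d$ bijectively onto itself, and it is the identity outside these boxes. The density of $P_\omega=(T_\omega)_\#\lambda_d$ on $B_k'$ depends only on $\omega_k$. It equals $1$ if $\omega_k=0$, and it lies in $[1-2a,1+2a]$ otherwise. For neighboring $\omega,\omega'$, the squared Hellinger distance $\int(\sqrt{dP_\omega}-\sqrt{dP_{\omega'}})^2$ is therefore at most $4a^2(2\rho)^d\le1/(4N)$. This implies the hypothesis of Assouad's lemma.

Now let $\omega,\omega'$ have Hamming distance $h\ge1$. Fix a smooth function $\xi$ with compact support in $(-2,2)^d$ such that $\xi(x)=x_d$ on $[-1,1]^d$. Set
\[ g(x)=\rho\sum_k(\omega_k-\omega_k')\,\xi\Big(\frac{x-z_k}\rho\Big). \]
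Since $g$ is affine on each $B'_k$,
\[ \int g\,d(P_\omega-P_{\omega'})=\int_{Q_d}(g\circ T_\omega-g\circ T_{\omega'})=h\,a\rho^{d+1}\int\psi. \]
The function $g$ is $\|\nabla\xi\|_\infty$-Lipschitz. It vanishes outside the union $B$ of the $h$ boxes $B_k$ with $\omega_k\neq\omega_k'$, and $P_\omega(B)=P_{\omega'}(B)=h(4\rho)^d$. For an optimal coupling $(X,Y)$, H\"older's inequality gives
\[ \int g\,d(P_\omega-P_{\omega'})\lesssim\E\big[|X-Y|\,\mathbf 1\{X\in B\text{ or }Y\in B\}\big]\lesssim W_p(P_\omega,P_{\omega'})\,(h\rho^d)^{1-1/p}. \]
Consequently
\[ W_p(P_\omega,P_{\omega'})\gtrsim a\rho\,(h\rho^d)^{1/p}\ge a\rho\,(K\rho^d)^{1/p}\,\frac hK. \]
Given an estimator $\hat P$, let $P_{\hat\omega}$ be the closest member of the family. Then $W_p(P_{\hat\omega},P_\omega)\le2W_p(\hat P,P_\omega)$, and the claim follows from Assouad's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-relu}]
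1. \textit{Upper bound.} There are at most $(Cm^2)^m$ choices for the positions of the nonzero parameters. The map from parameters to functions on $Q_d$ is $Cm^C$-Lipschitz in the sup norms, where $C$ depends on $d,D,\ell$. Discretizing the parameters gives $H(\mathcal N(m),1/N)\lesssim m\log N$ for $m\le N$; cf.\ \cite[Lemma 5]{SH20}. Now apply Corollary \ref{cor-entropy} with $\delta=1/N$, and Theorem \ref{thm-matching} (i). Since $1/d+1/\max(p,p^*)\le1/2$, the term $\delta$ is negligible and the total power of $\log N$ is at most $2$.

\smallskip
2. \textit{Lower bound.} We use Lemma \ref{lem-assouad} with $\psi(x)=d^{-1/2}\sigma(1-\sum_i|x_i|)$. Then
\[ \rho\,\psi\Big(\frac{u-z_k}\rho\Big)=d^{-1/2}\,\sigma\Big(\rho-\sum_{i=1}^d\big[\sigma(u_i-z_{k,i})+\sigma(z_{k,i}-u_i)\big]\Big), \]
which needs two hidden layers and $O(d)$ parameters in $[-1,1]$. These values and the coordinates of $u\in Q_d$ are nonnegative, so they pass unchanged through further layers with unit weights. Thus $T_\omega$ is a network of depth $\ell$ whose width and number of nonzero parameters are at most $m_0K$, for some $m_0=m_0(d,\ell)$. It is $(1+a)$-Lipschitz.

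Let $k=\lfloor(m/m_0)^{1/d}\rfloor$ and $K=k^d$, so that $K\simeq m$, $K\le N$ and $T_\omega\in\mathcal N(m)$. Let the points $z_1,\dots,z_K$ be the centers of the regular grid of cubes of side $1/k$. The hypotheses of the lemma hold for both choices
\[ (\rho,a)=\Big(\frac1{4k},\frac14\sqrt{\frac KN}\Big)\qquad\text{and}\qquad(\rho,a)=\Big(\frac{N^{-1/d}}4,\frac14\Big). \]
They give lower bounds of order $N^{-1/d}(K/N)^{1/p^*}$ and $N^{-1/d}(K/N)^{1/p}$, respectively. The larger of the two is the asserted bound.
\end{proof}

\section{Proofs for Section \ref{sec-holder}}\label{pf-holder}

\begin{proof}[Proof of Theorem \ref{thm-main}]
1. \textit{Upper bound.} For $\cT=\cT_{Q_d}(\beta,L)$ we have $H(\cT,\delta)\lesssim\delta^{-d/\beta}$. For $\delta\le1$, Corollary \ref{cor-entropy} and Theorem \ref{thm-matching} (i) give
\[ \sup_{T\in\cT}\big(\E\,W_p^p(\hat T_\#\lambda_d,T_\#\lambda_d)\big)^{1/p}\lesssim\delta+\delta^{-(d-2)/(2\beta)}N^{-1/2}. \]
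Choose $\delta=N^{-\beta/(2\beta+d-2)}$.

\smallskip
2. \textit{Lower bound.} This bound is known \cite{LKC22}, and it also follows at once from Lemma \ref{lem-assouad} with a smooth $\psi$. Take
\[ k=\lceil N^{1/(2\beta+d-2)}\rceil,\qquad K=k^d,\qquad\rho=\frac1{4k},\qquad a=\frac{k^{1-\beta}}4, \]
and take the centers of the regular grid as before. Then $2^{d+4}Na^2\rho^d\le2^{-d}$. Since $a\rho\simeq\rho^\beta$ and the bumps have separated supports, $\|T_\omega\|_\beta\lesssim1$. The lemma gives a risk of order at least $k^{-\beta}$, for every $p\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-super}]
1. \textit{Upper bound.} Arguing as before, with the second case of Theorem \ref{thm-matching} (i), we bound the risk by a constant times
\[ \delta+\delta^{-d/(\beta p)}N^{-1/d-1/p}(\log N)^{3/2}. \]
Choose $\delta$ with $\delta^{1+d/(\beta p)}=N^{-1/d-1/p}$.

\smallskip
2. \textit{Two smooth generators.} The first term of the lower bound was obtained in the preceding proof. For the second, we map the $2^d$ corners of the cube to nearby points, with offsets whose moments match under the two hypotheses. Moment matching of this kind is familiar from lower bounds for finite mixtures, e.g.\ \cite{HK18}.

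Let $0<\eps\le1/(8(d+1))$. Fix a smooth nonincreasing function $\chi$ which equals $1$ on $(-\infty,1/8]$ and $0$ on $[1/4,\infty)$. For $0\le t\le1/8$, put
\[ V_t(x)=x-t\chi(x). \]
Then $V_t'\ge1$, $V_t(t)=0$, and $V_t(x)=x$ for $x\ge1/4$. Each derivative of $V_t^{-1}$ is bounded uniformly in $t$.

For a vertex $v\in\{0,1\}^d$, the function $s_v(u)=\sum_i|u_i-v_i|$ is affine on $Q_d$. The simplices $\{s_v<1/2\}$ are disjoint, and $\lambda_d(s_v\le s)=s^d/d!$ for $0\le s\le1$. Let $|v|=\sum_iv_i$. For $b\in\{0,1\}$, let $\theta_b(v)$ be the element of $\{|v|,|v|+1\}$ with the same parity as $b$. Each $k\in\{0,\dots,d+1\}$ of that parity is the value of $\theta_b$ at exactly $\binom dk+\binom d{k-1}=\binom{d+1}k$ vertices. Define
\[ G_b(u)=\begin{cases}V_{\eps\theta_b(v)}^{-1}(s_v(u)),&\text{if }s_v(u)<1/2\text{ for some vertex }v,\\ 1/2,&\text{otherwise.}\end{cases} \]
Finally, fix a smooth nondecreasing function $A$ which is the identity on $(-\infty,1/4]$ and constant on $[3/8,\infty)$, and set $T_b=(A\circ G_b)\,e_1$. The map $T_b$ is smooth on each simplex, and it is constant on the set where all $s_v\ge3/8$. Hence it is smooth on $Q_d$, and $\|T_b\|_\beta\lesssim1$ uniformly in $\eps$.

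\smallskip
3. \textit{Comparison of the two laws.} For $x<1/2$,
\[ \lambda_d(G_b\le x)=\frac1{d!}\sum_{k\equiv b~(\mathrm{mod}~2)}\binom{d+1}k\big(x-k\eps\chi(x)\big)_+^d. \]
If $(d+1)\eps\le x<1/2$, the positive parts can be dropped. The difference of the two distribution functions is then
\[ \frac1{d!}\sum_{k=0}^{d+1}(-1)^k\binom{d+1}k\big(x-k\eps\chi(x)\big)^d=0, \]
being a finite difference of order $d+1$ of a polynomial in $k$ of degree at most $d$. For $x\ge1/2$ both distribution functions equal $1$. So the laws of $G_0$ and $G_1$ agree on $((d+1)\eps,\infty)$. Their total variation distance, and hence that of $(T_0)_\#\lambda_d$ and $(T_1)_\#\lambda_d$, is at most $2^d((d+1)\eps)^d/d!$. This is at most $1/(2N)$ if $\eps=c_dN^{-1/d}$ with $c_d>0$ small enough.

On the other hand, $A\circ G_1\ge\eps$ everywhere because $\theta_1\ge1$. Since $\theta_0(0)=0$, we have $A\circ G_0\le\eps/2$ on a set of measure $(\eps/2)^d/d!$. Every coupling must move this mass by at least $\eps/2$, so
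\[ W_p\big((T_0)_\#\lambda_d,(T_1)_\#\lambda_d\big)\gtrsim\eps^{1+d/p}\simeq N^{-1/d-1/p}. \]
The two-point bound gives the second term of the lower bound.

\smallskip
4. \textit{The threshold.} For $p<p^*$ the exponent is given by Theorem \ref{thm-main}. For $p=p^*$ we have $1/d+1/p=1/2$ and $d/p=(d-2)/2$, so the upper and lower exponents both equal $\beta/(2\beta+d-2)$. For $p>p^*$ we have $1/d+1/p<1/2$, and hence $1/d+1/p<\beta/(2\beta+d-2)$ for all large $\beta$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AC11} M.~Agueh and G.~Carlier. Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.}, 43:904--924, 2011.

\bibitem{AKT84} M.~Ajtai, J.~Koml\'os, and G.~Tusn\'ady. On optimal matchings. \emph{Combinatorica}, 4:259--264, 1984.

\bibitem{ACB17} M.~Arjovsky, S.~Chintala, and L.~Bottou. Wasserstein generative adversarial networks. In \emph{International Conference on Machine Learning}, 2017.

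\bibitem{CKKL23} M.~Chae, D.~Kim, Y.~Kim, and L.~Lin. A likelihood approach to nonparametric estimation of a singular distribution using deep generative models. \emph{J. Mach. Learn. Res.}, 24, 2023.

\bibitem{C84} I.~Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.}, 12:768--793, 1984.

\bibitem{D22} V.~Divol. Measure estimation on manifolds: an optimal transport approach. \emph{Probab. Theory Related Fields}, 183:581--647, 2022.

\bibitem{HK18} P.~Heinrich and J.~Kahn. Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Ann. Statist.}, 46:2844--2870, 2018.

\bibitem{KLM06} R.~Kannan, L.~Lov\'asz, and R.~Montenegro. Blocking conductance and mixing in random walks. \emph{Combin. Probab. Comput.}, 15:541--570, 2006.

\bibitem{L17} M.~Ledoux. On optimal matching of Gaussian samples. \emph{Zap. Nauchn. Sem. POMI}, 457:226--264, 2017.

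\bibitem{LKC22} J.~Lee, H.~K. Kwon, and M.~Chae. Rates of convergence for nonparametric estimation of singular distributions using generative adversarial networks. arXiv:2202.02890.

\bibitem{M86} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory}, 32:445--446, 1986.

\bibitem{NB22} J.~Niles-Weed and Q.~Berthet. Minimax estimation of smooth densities in Wasserstein distance. \emph{Ann. Statist.}, 50:1519--1540, 2022.

\bibitem{RZ16} D.~Russo and J.~Zou. Controlling bias in adaptive data analysis using information theory. In \emph{Artificial Intelligence and Statistics}, 2016.

\bibitem{SH20} J.~Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function. \emph{Ann. Statist.}, 48:1875--1897, 2020.

\bibitem{SBD21} N.~Schreuder, V.-E. Brunel, and A.~Dalalyan. Statistical guarantees for generative models without domination. In \emph{Algorithmic Learning Theory}, 2021.

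\bibitem{SAL24} A.~St\'ephanovitch, E.~Aamari, and C.~Levrard. Wasserstein generative adversarial networks are minimax optimal distribution estimators. \emph{Ann. Statist.}, 52, 2024. arXiv:2311.18613.

\bibitem{T96} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 6:587--600, 1996.

\bibitem{TY23} R.~Tang and Y.~Yang. Minimax rate of distribution estimation on unknown submanifolds under adversarial losses. \emph{Ann. Statist.}, 51:1282--1308, 2023.

\bibitem{T09} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{VW96} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{V09} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{WM22} S.~Wang and Y.~Marzouk. On minimax density estimation via measure transport. arXiv preprint, July 2022.

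\bibitem{XR17} A.~Xu and M.~Raginsky. Information-theoretic analysis of generalization capability of learning algorithms. In \emph{Advances in Neural Information Processing Systems}, 2017.

\bibitem{Y85} Y.~G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.}, 13:768--774, 1985.

\end{thebibliography}

\end{document}
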